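\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}
\DeclareFontFamily{U}{mathx}{}
\DeclareFontShape{U}{mathx}{m}{n}{<-> mathx10}{}
\DeclareSymbolFont{mathx}{U}{mathx}{m}{n}
\DeclareMathAccent{\widecheck}{0}{mathx}{"71}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\HMR}{\mathit{HMR}}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}
\newcommand{\spinc}{spin\textsuperscript{c}}
\newcommand{\del}{\partial}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}

\title[Positive Scalar Curvature and the Skein Triangle]{Positive Scalar Curvature and the Skein Triangle for Real Monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

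\begin{document}
\begin{abstract}
We give a shorter proof of Li's unoriented skein exact triangle in real monopole Floer homology. A path of positive scalar curvature metrics rules out doubly obstructed solutions, and one boundary identity then covers all three flavours.
\end{abstract}
\maketitle

\section{Introduction}
In \cite{Li22}, Li attached to a link $K\subset S^3$ the \emph{real monopole Floer homology} groups
\[
\widecheck{\HMR}_\bullet(K),\qquad \widehat{\HMR}_\bullet(K),\qquad \overline{\HMR}_\bullet(K)
\]
over $\mathbb F_2$, written collectively as $\HMR^\circ_\bullet(K)$. They come from Kronheimer and Mrowka's construction \cite{KM} on the double branched cover, restricted to the configurations fixed by an anti-linear lift of the deck transformation.

An \emph{unoriented skein triple} consists of links $K_2,K_1,K_0$ that agree outside a ball and meet the ball in a crossing and its two resolutions, ordered as in \cite{Li23}. With the index taken modulo three, a saddle cobordism joins $K_i$ to $K_{i-1}$. We reprove the main result of \cite{Li23}.

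\begin{thm}[Li]\label{thm:main}
For every unoriented skein triple and every $\circ\in\{\vee,\wedge,-\}$, the saddles induce an exact triangle
\[\begin{tikzcd}
\HMR^\circ_\bullet(K_2)\ar[rr]&&\HMR^\circ_\bullet(K_1)\ar[dl]\\
&\HMR^\circ_\bullet(K_0).\ar[ul]
\end{tikzcd}\]
Moreover, the Floer complex of $K_2$ is quasi-isomorphic to the cone of the chain map of the saddle $K_1\to K_0$.
\end{thm}

Li's proof, the only one we know, adapts the proof of the surgery triangle by Kronheimer, Mrowka, Ozsv\'ath and Szab\'o \cite{KMOS}. Other versions of that argument appear in \cite{Bloom,Lin,QY}. Its hardest part comes from cutting the composite of three cobordisms along a copy of $S^1\times S^2$, which bounds a piece $N$ carrying a path of metrics. Solutions on $N$ may have boundary-stable limits. One must therefore glue solutions obstructed in corank two, put correction terms into a chain homotopy, and prove separately that another unwanted term vanishes. The resulting identities are checked one matrix entry at a time \cite[\S\S5.3--5.5]{Li23}.

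Our observation is that \emph{the whole path of metrics on $N$ can be given positive scalar curvature}. In \cite{Li23} this condition is imposed only near the hypersurfaces and on two copies of $\CPbar$. The manifold $N$ is known to be the complement of a circle in $\CPbar$ (see e.g.\ \cite{Lin}), and we obtain the path by sliding that circle across a projective line. Boundary-stable limits then cannot occur, so the corank-two gluing, the correction terms and the vanishing argument are all unnecessary. What remains is one formula for the ends of moduli spaces, Proposition~\ref{prop:boundary}, which yields both homotopies of the triangle in all three flavours.

We keep the outline of \cite{KMOS}: the detection lemma, the pentagon of metrics, the cancellation on $\CPbar$, the parity of a holonomy, and the comparison with $S^1\times B^3$. Summing the counts over all subcobordisms is an idea of Bloom \cite{Bloom}, who also uses an extra end with a boundary-unstable limit to define the $U$-map. We rely on the general foundations of the theory, stated in Section~\ref{sec:review}, and on the Gromov--Lawson construction. We use no result of \cite{Li23} and no other Floer exact triangle.

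\begin{rem}
The saddle maps are infinite sums, so the theorem concerns the completed groups, as in \cite[Theorem~4.1]{Li23}. A non-canonical triangle of the uncompleted groups $\HMR^\circ_*$ follows by algebra. The maps are linear over $\mathbb F_2[\upsilon]$, where $\upsilon$ is the class of a point of the link outside the ball. Completion does not change $\widecheck{\HMR}_*$. The group $\overline{\HMR}_*$ is free of finite rank over $\mathbb F_2[\upsilon^{\pm1}]$, so only ranks matter. The group $\widehat{\HMR}_*$ is a finite sum of modules $\mathbb F_2[\upsilon]$ and $\mathbb F_2[\upsilon]/\upsilon^k$. Completion changes neither the classification of such modules nor their $\operatorname{Ext}^1$ groups, so the three short exact sequences making up the triangle descend.
\end{rem}

\subsection{Organization of sections}
Section~\ref{sec:review} sets out the Floer theory and the consequences of positive scalar curvature. Section~\ref{sec:geometry} describes the cobordisms and constructs the metrics. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

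\section{Real Monopoles on Broken Cobordisms}\label{sec:review}
Every manifold below carries an involution $\iota$. Metrics are invariant, and configurations and gauge transformations are real. On a double branched cover of $S^3$ or of a punctured $S^4$, each \spinc{} structure has one real structure up to isomorphism \cite[\S3]{Li22}, which we suppress. All counts are modulo two and run over all \spinc{} structures. We shorten ``boundary-stable'' to ``stable'', and likewise for ``unstable'' and ``obstructed''.

\subsection{The Floer complexes}\label{subsec:complexes}
We recall the definitions of \cite{Li22}. For a branched cover $Y$, let $C(Y)=C^o\oplus C^s\oplus C^u$ be spanned by the irreducible, stable and unstable critical points. Finitely many \spinc{} structures contribute. The summand of a torsion structure is relatively $\mathbb Z$-graded, and is completed by allowing sums whose degrees tend to $-\infty$. The summand of a non-torsion structure is finite-dimensional and has no reducible generators.

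Write $s,u$ for the projections to $C^s,C^u$. Counting isolated irreducible and reducible solutions gives pairs of operators
\[
I:C^o\oplus C^u\to C^o\oplus C^s,\qquad R:C^s\oplus C^u\to C^s\oplus C^u,
\]
which we extend by zero. To any such pair associate
\begin{equation}\label{eq:D}
\begin{aligned}
\check D&=I+(s+I)R &&\text{on }\check C=C^o\oplus C^s,\\
\hat D&=I+R(u+I) &&\text{on }\hat C=C/C^s,\\
\bar D&=R &&\text{on }\bar C=C^s\oplus C^u.
\end{aligned}
\end{equation}
For the pair $(I_0,R_0)$ that counts trajectories modulo translation, these are the three Floer differentials $\del$. If $(m,\bar m)$ is the pair that counts solutions on a cobordism, its three chain maps are
\begin{equation}\label{eq:m}
m+mR_0+(s+I_0)\bar m,\qquad m+R_0m+\bar m(u+I_0),\qquad \bar m.
\end{equation}
Expanding \eqref{eq:D} and \eqref{eq:m} gives the usual matrices. A product cobordism induces the identity on homology.

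At a fixed point $p$ of $\iota$, gauge transformations take the values $\pm1$. This defines a double cover of the blown-up configuration space, with class $\upsilon_p\in H^1$. The group $\HMR^\circ_\bullet$ is a module over the power series ring in these classes. Choose a lift of each critical point to the cover. Give a trajectory \emph{weight} zero if it lifts to a path between the chosen lifts, and weight one otherwise. On a complex whose generators are all of one type, $\upsilon_p$ acts by counting the isolated trajectories of weight one.

\subsection{Families of metrics}
Let $W$ be a connected $4$-manifold with incoming and outgoing cylindrical ends. A \emph{family} on $W$ consists of metrics and perturbations parametrized by a point, an interval or a polygon $P$. Towards a facet of $P$, a neck along a connected separating hypersurface may become infinitely long. The facet is then \emph{broken} along that hypersurface. The data on the ends and necks are fixed, and further perturbations are supported on their collars. Moduli spaces are always taken over $P$.

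A \emph{broken solution} is made of \emph{pieces}: a solution on each component of the possibly broken manifold, and finitely many non-constant trajectories on each end and infinite neck. Adjacent pieces share a limit, which we call a \emph{break}. Call a limit of a piece \emph{growing} if it is incoming and stable, or outgoing and unstable. The spinor grows exponentially towards such a limit and decays exponentially towards any other reducible limit. A piece with a growing limit is reducible. A piece with exactly $c+1\ge2$ growing limits is \emph{obstructed of corank $c$}.

\begin{thm}[Transversality, compactness and gluing]\label{thm:standard}
After an arbitrarily small change of the collar perturbations, keeping regular choices already made on $\del P$, all moduli spaces are regular and the following hold.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Each moduli space is compactified by broken solutions. If the degrees of the reducible limits are bounded above on incoming ends and below on outgoing ends, only finitely many moduli spaces of dimension at most one are non-empty.
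\item Let $M$ be a moduli space with no growing limit. Broken solutions with $b$ breaks and total corank $c$ have codimension $b-c$. Suppose that $\dim M=1$ and that only $(b,c)=(1,0)$ and $(2,1)$ occur. Then the broken solutions, the reducibles in $M$, and the points of $M$ over unbroken facets are together even in number.
\item In a moduli space of reducibles, broken solutions with $b$ breaks have codimension $b$. In dimension one, the broken solutions and the points over unbroken facets are together even in number.
\end{enumerate}
\end{thm}

This is the general theory of \cite[\S\S19, 24, 26]{KM}, whose real form is developed in \cite[\S\S7--10, 12, 13]{Li22}. As in the proof of the composition law, the gluing theorem is applied on each long cylinder separately, whether it is a neck or part of an end. The case $(2,1)$ is the one already needed to prove $\del^2=0$.

\subsection{Positive scalar curvature}\label{subsec:psc}
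Let $S$ denote a round $S^3$ with complex conjugation, or a product $S^1\times S^2$ with a reflection on each factor. Call a perturbation on $S$ \emph{$\delta$-small} if its connection and spinor components satisfy
\[
\|\mathfrak q^0(B,\Psi)\|_{L^2}\le\delta(1+\|\Psi\|_{L^2}),\qquad
\|\mathfrak q^1(B,\Psi)\|_{L^2}\le\delta\|\Psi\|_{L^2}.
\]
The gradient of a cylinder function satisfies these bounds for some $\delta$. The first is part of tameness. The second holds because the function is even, with bounded second derivatives, in finitely many uniformly bounded linear functionals of $\Psi$. We choose the norm on the Banach space of perturbations on $S$ to dominate $\delta$.

\begin{lem}\label{lem:vanish}
Consider metrics with scalar curvature bounded below by a positive constant, whose ends and necks are modelled on $S$. If the perturbations are $\delta$-small and $\delta$ is small enough, then all critical points on $S$ are reducible, and every solution has a growing limit.
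\end{lem}
\begin{proof}
Write a solution as $(A,\phi,r)$, with $\phi\ne0$, $r\ge0$ and blown-down spinor $r\phi$. If $\phi$ decays on every end, the Weitzenb\"ock formula gives
\[
\int|\nabla_A\phi|^2+\frac{\mathrm{scal}}4|\phi|^2+\frac{r^2}2|\phi|^4
\le C\delta\int\Big(\|\phi\|_{L^2}^2+(1+r\|\phi\|_{L^2})\|\phi\|_{L^4}^2\Big)\,dy .
\]
The norms on the right are over the slices $\{y\}\times S$ that carry perturbations. Use $2r\|\phi\|_{L^2}\|\phi\|_{L^4}^2\le\|\phi\|_{L^2}^2+r^2\|\phi\|_{L^4}^4$, together with the Kato and Sobolev inequalities on $S$. The right side is then at most $C'\delta$ times the left, with $C'$ independent of the connection and the \spinc{} structure. For small $\delta$ this forces $\phi=0$. The same estimate on $S$ shows that all critical points are reducible, with invertible Dirac operator. A solution with no growing limit would therefore decay on every end.
\end{proof}

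Only the torsion \spinc{} structure on $S^1\times S^2$ has critical points. Its flat connections are all real and form a circle $\mathbb T=\mathbb R/2\pi\mathbb Z$. Let $\theta\in\mathbb T$ denote the harmonic part of a connection. Our \emph{model perturbation} is zero on $S^3$. On $S^1\times S^2$ it is the gradient of $\epsilon\cos(\theta-\alpha_1)$, with maximum $\alpha_1$ and minimum $\alpha_0$, where $\alpha_1$ will be chosen in Lemma~\ref{lem:caps}. We add much smaller generic terms for regularity.

The unstable critical points correspond to the negative Dirac eigenvalues $\lambda_0>\lambda_1>\cdots$. Denote them by $\fc_j$ on $S^3$, and by $\fc^\mu_j$ over $\alpha_\mu$ on $S^1\times S^2$. Put $\fe=\fc^1_0$. The degree of $\fc^\mu_j$ lies below that of $\fe$ by its \emph{depth} $j+1-\mu$, and $\fe$ is the only point of depth zero.

\begin{defn}
A \emph{cap} is a $4$-manifold $Z$ with a single outgoing end $S$, together with a family satisfying the hypotheses of Lemma~\ref{lem:vanish}. The element $n(Z)\in C^u(S)$ is the sum of the limits of its isolated solutions.
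\end{defn}

An \emph{abelian solution} is a solution with zero spinor of the equations before blowing up.

\begin{lem}\label{lem:lift}
Let $A$ be an isolated abelian solution on a cap, or an isolated non-constant abelian trajectory. Choose critical points over its limits so that the moduli space of reducibles has formal dimension zero. Then exactly one point of that space lies over $A$. On a cap, the eigenvalue to choose is $\lambda_j$ with $j=-\operatorname{ind}_{L^2}D_A^+$.
\end{lem}
\begin{proof}
The solutions of the Dirac equation that grow at most at the chosen rates form the kernel of an operator of index one. On a cap this index is $\operatorname{ind}_{L^2}D_A^++j+1$. A non-zero solution with slower growth would lie in a moduli space of negative dimension. So the fibre over $A$ is the whole projectivized kernel, a non-empty projective space of dimension zero.
\end{proof}

We also need the module structure for the two-component unlink (cf.\ \cite[\S14]{Li22}). Take points $p,q$ on the two fixed circles of $S^1\times S^2$.

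\begin{lem}\label{lem:unlink}
The differential on $C^u(S^1\times S^2)$ is zero. Each generator of depth $d$ is obtained from $\fe$ by applying a homogeneous polynomial of degree $d$ in $\upsilon_p,\upsilon_q$.
\end{lem}
\begin{proof}
Over $\alpha_\mu$ there are two trajectories from $\fc^\mu_j$ to $\fc^\mu_{j+1}$. They form an $\mathbb{RP}^1$ on which both classes are non-zero. The two arcs from $\alpha_1$ to $\alpha_0$ have no spectral flow, so by Lemma~\ref{lem:lift} each carries one trajectory from $\fc^1_j$ to $\fc^0_j$. These two form a loop closed up by a gauge transformation of degree one on $S^1$, which has opposite values at $p$ and $q$. There are no other isolated trajectories. Hence $\del=0$ and $(\upsilon_p+\upsilon_q)\fc^1_j=\fc^0_j$, while one of $\upsilon_p\fc^1_j$ and $\upsilon_q\fc^1_j$ equals $\fc^1_{j+1}$.
\end{proof}

\section{The Geometry of the Saddle Cobordisms}\label{sec:geometry}
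\subsection{A planar model of the branched covers}
Let $V$ be the branched cover of the outside of the skein ball. Its boundary is a torus $T$ on which $\iota=-1$. The branched cover $Y_i$ of $K_i$ is the Dehn filling of $V$ along a slope $v_i$, and any two of the three slopes form a basis of $H_1(T)$. Each saddle is covered by a $2$-handle attachment \cite{OS}. Let $W_{ij}:Y_i\to Y_j$, for $i>j$, be the composites.

We draw them by their torus orbit spaces, in the manner of \cite{OR}; see Figure~\ref{fig:model}. Attach $[j,i]\times[0,1]\times T$ to $[j,i]\times V$ along the bottom edge of the rectangle. Over the segment $(m-\frac12,m+\frac12)$ of the top edge, collapse the circles of slope $v_m$. Over each half-integer, collapse the torus to a \emph{vertex}. Near a vertex the result is $\mathbb C^2$ with its torus action and complex conjugation. This is the $2$-handle, and its fixed plane is the saddle. The segment between consecutive vertices gives a sphere. With the ordering of the triple in \cite{KMu,Li23}, these spheres have square $-1$.

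\begin{figure}[ht]
\begin{tikzpicture}[font=\small]
\draw (0,0)--(0,-2.4)--(6,-2.4)--(6,0);
\draw[very thick] (0,0)--(6,0);
\foreach \x in {1,3,5} \fill (\x,0) circle (2pt);
\node[above] at (1,0) {$p_-$};
\node[above] at (5,0) {$p_+$};
\foreach \x/\m in {0/3,2/2,4/1,6/0}
 {\node[below] at (\x,-2.4) {$Y_{\m}$}; \node[above] at (\x,0) {$v_{\m}$};}
\draw[dashed] (2,0)--(2,-2.4) (4,0)--(4,-2.4);
\draw (0.6,0) arc (180:360:1.4 and 0.8);
\draw (2.6,0) arc (180:360:1.4 and 0.8);
\draw (0.25,0) arc (180:360:2.75 and 1.8);
\node at (1.5,-1.02) {$S_{31}$};
\node at (4.5,-1.02) {$S_{20}$};
\node at (3,-2.05) {$S_{30}$};
\begin{scope}[shift={(8,-2.2)}]
\draw[very thick] (0,0)--(4,0)--(2,2.4)--cycle;
\fill (0,0) circle (2pt) (4,0) circle (2pt) (2,2.4) circle (2pt);
\node[below] at (0,0) {$p_-$};
\node[below] at (4,0) {$p_+$};
\node at (0.7,1.35) {$v_2$};
\node at (3.3,1.35) {$v_1$};
\node[below] at (2.7,0) {$v_0$};
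\draw (0.8,0) arc (0:50:0.8);
\draw (3.2,0) arc (180:130:0.8);
\draw[fill=white] (1.7,0) circle (2.5pt);
\node[below] at (1.7,-0.05) {$\gamma_t$};
\draw[->] (1.7,0.3)--(2.4,0.3);
\end{scope}
\end{tikzpicture}
\caption{The cobordism $W_{30}$, and the circle $\gamma_t$ moving in $\CPbar$.}
\label{fig:model}
\end{figure}

An arc enclosing two consecutive vertices gives a $3$-sphere $S_{i,i-2}$, which bounds a copy of $Z=\CPbar\setminus B^4$. An arc enclosing three gives $S_{30}\cong S^1\times S^2$, because $v_3=v_0$. Write $W_{30}=U\cup_{S_{30}}N$, with $N$ containing the vertices. A half-disc whose straight edge is labelled $v_0$ represents $S^1\times B^3$. Gluing it to either side gives equivariant identifications
\begin{equation}\label{eq:fill}
U\cup(S^1\times B^3)=[0,3]\times Y_0,\qquad N\cup(S^1\times B^3)=\CPbar .
\end{equation}
The first picture has no vertices. The second is the moment triangle, with $\iota$ acting as complex conjugation.

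Let $E\subset\CPbar$ be the line over the edge $v_0$, joining the vertices $p_-$ and $p_+$. Then $N$ is the complement of any circle orbit in $E$. Diffeomorphisms of orbit spaces that respect corners and labels lift equivariantly, so we may move arcs and points in these pictures by isotopies.

\subsection{Sliding the circle}
\begin{prop}\label{prop:path}
There is a family of metrics of positive scalar curvature on $N$, parametrized by $t\in[-\infty,\infty]$, with a fixed product end $S^1\times S^2$. It is broken along a round $S_{20}$ at $t=-\infty$ and along a round $S_{31}$ at $t=\infty$. The two copies of $Z$ that split off carry the same metric, which is symmetric in their two vertices.
\end{prop}
\begin{proof}
We use the Gromov--Lawson construction \cite{GL} in its parametrized form \cite[\S3.2]{EF}. Let $\gamma_t$ be a compact family of points or circles in a closed $4$-manifold $X$ of positive scalar curvature. Then there is a single curve $\Gamma$ in the $(\rho,y)$-plane for which all the hypersurfaces
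\[
\{(x,y)\in X\times\mathbb R:(\operatorname{dist}(x,\gamma_t),y)\in\Gamma\}
\]
have positive scalar curvature. The curve follows $y=0$ until $\rho$ is as small as we like, and it ends in a ray $\rho=\varepsilon$. This gives metrics on $X\setminus\gamma_t$ with a cylindrical end. They are invariant under every isometry of $X$ that preserves $\gamma_t$.

An equivariant orthonormal framing identifies the cross-section of the end with $S^3$ or $S^1\times S^2$. Join its metric linearly to the standard one whose sphere has radius $\varepsilon$. After rescaling lengths by $\varepsilon^{-1}$, all metrics on this segment converge locally to the unit $S^3$ or $\mathbb R\times S^2$ as $\varepsilon\to0$, uniformly in $t$. So they have positive scalar curvature for small $\varepsilon$. Traversing the segment slowly along the end preserves positivity \cite[\S2.2]{EF} and makes the end standard.

Apply this first to the three vertices of $\CPbar$ with the Fubini--Study metric, and close each end with a rotationally symmetric ball of positive scalar curvature. The new metric on $\CPbar$ is invariant under $T$, $\iota$ and permutations of the coordinates. The vertices $p_\pm$ lie in balls $B_\pm$ bounded by round necks.

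Now let the orbit $\gamma_t\subset E$, for $t\in[-1,1]$, move from inside $B_-$ to inside $B_+$, and apply the construction again. For $\pm t>1$, hold the circle fixed and lengthen the neck of $B_\pm$. The piece that splits off is $\CPbar\setminus B_\pm$. By Figure~\ref{fig:model}, its boundary is $S_{20}$ for $B_-$ and $S_{31}$ for $B_+$. The last assertion follows from the permutation symmetry.
\end{proof}

Thus $Z$ and $N$ are caps. We make $S^1\times B^3$ a cap with the same end as $N$, using a rotationally symmetric metric of positive scalar curvature on $B^3$.

\subsection{The families $P_{ij}$}\label{subsec:families}
Let $P_{i,i-1}$ be a single metric on $W_{i,i-1}$. Let $P_{i,i-2}$ be a path from $P_{i,i-1}\times P_{i-1,i-2}$ to a metric that splits off the cap $Z$.

In $W_{30}$, the hypersurfaces $Y_1,Y_2,S_{20},S_{30},S_{31}$ are disjoint when they are cyclically adjacent in this list. Let $P_{30}$ be a pentagon with one edge broken along each. On the edges $Y_1$ and $Y_2$ take $P_{31}\times P_{10}$ and $P_{32}\times P_{20}$. On the edge $S_{30}$ take the cap $N$ and a fixed metric on $U$. On each remaining edge, keep the cap $Z$ fixed and join the two prescribed metrics on its complement by a path. Extend over a collar of the boundary by shortening the necks, and over the interior by convexity.

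Define every $P_{i,i-3}$ in the same way, with all choices three-periodic. Choose regular perturbations inductively over the faces, respecting their product structures.

\section{Proof of the Exact Triangle}\label{sec:proof}
Fix any one of the three flavours.

\subsection{The algebraic criterion}
We use the triangle detection lemma \cite[Lemma~4.2]{OS}; see also \cite[\S7]{KMu}.

\begin{lem}\label{lem:detect}
Let $F:C_i\to C_{i-1}$, for $i\in\mathbb Z$, be chain maps over $\mathbb F_2$, and let $H:C_i\to C_{i-2}$ satisfy $\del H+H\del=F^2$. Suppose each map $FH+HF:C_i\to C_{i-3}$ is a quasi-isomorphism. Then the maps $F_*$ form an exact sequence, and $(F,H)$ is a quasi-isomorphism from $C_i$ to the cone of $F:C_{i-1}\to C_{i-2}$.
\end{lem}

\subsection{The boundary identity}
Consider a finite sequence of composable cobordisms, with a family $P_{ij}$ on each composite $Y_i\to Y_j$. Suppose that $P_{ij}$ has a facet $P_{im}\times P_{mj}$ for each $i>m>j$. Suppose also that every other facet is either unbroken, or the product of a cap with a family on its complement.

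On $\bigoplus_iC(Y_i)$, let $(I,R)$ be the sum of the pairs that count trajectories on all the $Y_i$ and solutions over all the $P_{ij}$. Define $D$ from this pair by \eqref{eq:D}. Let $(\Lambda,\bar\Lambda)$ be the sum of the pairs that count isolated solutions over the other facets. For a facet with a cap, this means counting solutions on the complement, with the element $n$ of the cap inserted at the extra incoming end. These sums converge by Theorem~\ref{thm:standard}(a).

\begin{prop}\label{prop:boundary}
We have
\begin{equation}\label{eq:boundary}
I^2+(s+I)R(u+I)=\Lambda,\qquad R^2=\bar\Lambda .
\end{equation}
If $\Lambda$ and $\bar\Lambda$ only have components from the first $3$-manifold to the last, then $D^2$ is the map that \eqref{eq:m} assigns to $(\Lambda,\bar\Lambda)$.
\end{prop}
\begin{proof}
The pieces of a broken solution form a chain from $Y_i$ to $Y_j$, together with branches lying in the caps and on their necks. Orient the branches towards the chain. The first piece of a branch has no incoming end, so its outgoing limit is unstable by Lemma~\ref{lem:vanish}. By the same lemma and induction, every limit along the branch is unstable. Hence no piece of a branch is obstructed, and the branches give the chain no growing limits. A piece of the chain is obstructed exactly when it runs from a stable point to an unstable one, and its corank is then one.

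Consider a moduli space with no growing limit. The first and last pieces of the chain are unobstructed, and no two obstructed pieces are adjacent. Therefore $b\ge2c$. It follows that zero-dimensional spaces are compact, and that in dimension one $(b,c)$ is $(1,0)$ or $(2,1)$. The points listed in Theorem~\ref{thm:standard}(b) contribute as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|}
\hline
one break in the chain, at an irreducible point & $I^2$\\
one break in the chain, at a stable or unstable point & $sRI+IRu$\\
two breaks, around an obstructed piece & $IRI$\\
an unbroken reducible & $sRu$\\
one break at a cap, or a point over an unbroken facet & $\Lambda$\\
\hline
\end{tabular}
\end{center}
Their sum is zero, which is the first identity. The second is Theorem~\ref{thm:standard}(c).

Put $\sigma=s+I$ and $\tau=u+I$. Then $I\sigma=I^2=\tau I$ and $R\sigma R+R\tau R=R^2$. Also $I=\tau$ on $\check C$, and $I\equiv\sigma$ modulo $C^s$. Squaring \eqref{eq:D} gives $\bar D^2=\bar\Lambda$ and
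\begin{align*}
\check D^2&=(I^2+\sigma R\tau)(1+R)+\sigma R^2=\Lambda+\Lambda R+(s+I)\bar\Lambda,\\
\hat D^2&=(1+R)(I^2+\sigma R\tau)+R^2\tau=\Lambda+R\Lambda+\bar\Lambda(u+I).
\end{align*}
Under the last hypothesis, only the trajectory parts $I_0,R_0$ contribute on the right.
\end{proof}

\subsection{The three caps}
\begin{lem}\label{lem:caps}
For a suitable choice of $\alpha_1$,
\[
n(Z)=0,\qquad n(S^1\times B^3)=\fe,\qquad n(N)=\fe+(\text{terms of positive depth}).
\]
\end{lem}
\begin{proof}
By Lemma~\ref{lem:lift}, it suffices to find the Dirac indices and count abelian solutions.

Let $\mathfrak t_k$ be the \spinc{} structure on $\CPbar$ with $\langle c_1,E\rangle=2k+1$. Restriction identifies these with the structures on $Z$, and with the structures on $N$ that are torsion on the boundary. By positive scalar curvature, flat connections on $B^4$ and $S^1\times B^3$ have Dirac index zero. The index on real spinors equals the usual complex index. So on both $Z$ and $N$ it is
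\begin{equation}\label{eq:index}
\big(c_1(\mathfrak t_k)^2+1\big)/8=-k(k+1)/2 .
\end{equation}

All three caps have $b^+=0$. For each metric and each such \spinc{} structure, the unperturbed abelian solutions therefore form a single point on $Z$ and on $N$, which is real by uniqueness. On $S^1\times B^3$ they form the circle $\mathbb T$. Along an end $S^1\times S^2$ their harmonic part $\theta$ is constant.

The model perturbation changes only the equation for $\theta$, turning it into a gradient flow that $\alpha_1$ repels. The solutions with limit $\alpha_1$ are thus the unperturbed ones with $\theta=\alpha_1$, and they are regular if $\alpha_1$ is a regular value of $\theta$. No non-constant abelian trajectory ends at $\alpha_1$, and there are none on $S^3$. Hence nothing breaks off when the remaining small perturbations are switched on. The parity of the count is unchanged, provided that on $N$ there are no solutions at $t=\pm\infty$.

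On $Z$, each $\mathfrak t_k$ contributes $\fc_{k(k+1)/2}$, and the terms $k$ and $-1-k$ cancel. On $S^1\times B^3$, the dimension of a moduli space is the depth of its limit, and the connection $\alpha_1$ contributes $\fe$.

On $N$, only $k=0$ and $k=-1$ contribute to $\fe$, by \eqref{eq:index}. The circle $\gamma_t$ cuts $E$ into discs $E_\pm\ni p_\pm$. Let $x_\pm(t)$ be the integral over $E_\pm$ of the Chern form of the unperturbed solution. Its flat limit extends over $S^1\times B^3$, so $x_-+x_+=2k+1$. At $t=\pm\infty$ the disc $E_\pm$ lies in the piece $B_\pm\setminus\gamma_{\pm1}$. This piece is simply connected and has zero intersection form, so the solution there is the unique flat connection and $x_\pm=0$. Thus $x_-$ runs from $0$ to $2k+1$.

Take the limit at $t=-\infty$, which does not depend on $k$, as the origin of $\mathbb T$. The determinant of the flat connection $\theta$ has holonomy $e^{2i\theta}$. By Stokes' theorem and continuity, $\theta=\pi x_-$ for a suitable orientation of $\mathbb T$. The paths for $k=0$ and $k=-1$ therefore run from $0$ to $\pi$ and from $0$ to $-\pi$, and together form a loop of degree one. Choose $\alpha_1\ne0,\pi$ to be a regular value of both. It has an odd number of preimages, none at $t=\pm\infty$.
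\end{proof}

\subsection{The two homotopies}
For an unstable critical point $\fc$ on $S_{30}$, count the solutions on $U$ with incoming limit $\fc$. Let $L(\fc)$ be the map that \eqref{eq:m} assigns to these counts, and extend $L$ linearly to $C^u(S_{30})$.

Apply Proposition~\ref{prop:boundary} to $Y_3,\dots,Y_0$ and the families of Section~\ref{subsec:families}. Since $n(Z)=0$, only the edge $S_{30}$ contributes to $(\Lambda,\bar\Lambda)$. Hence $D^2=L(n(N))$. Write $D=\del+F+H+G$, where the terms lower the index $i$ by $0,1,2,3$. Then $F$ is the saddle map, and $H$ depends only on the family $P_{i,i-2}$. Comparing components gives
\begin{equation}\label{eq:homotopies}
\del H+H\del=F^2,\qquad FH+HF+\del G+G\del=L(n(N)).
\end{equation}
The same holds for any four consecutive indices. By Lemma~\ref{lem:detect}, Theorem~\ref{thm:main} follows from the next statement.

\begin{prop}\label{prop:iso}
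The chain map $L(n(N))$ is a quasi-isomorphism.
\end{prop}

\subsection{Proof of Proposition~\ref{prop:iso}}
By \eqref{eq:fill}, there is a path of metrics on $[0,3]\times Y_0$ from an unbroken metric to the union of $U$ and the cap $S^1\times B^3$. Apply Proposition~\ref{prop:boundary} to this single cobordism. By Lemma~\ref{lem:caps}, it shows that $L(\fe)$ is homotopic to the map of the product cobordism. So $L(\fe)$ is a chain map and $L(\fe)_*=1$.

A \spinc{} structure on $U$ that is torsion on $S_{30}$ extends over the product. Each $L(\fc)$ therefore preserves the summand of each \spinc{} structure $\mathfrak s$ on $Y_0$, and we treat the summands separately.

\emph{Suppose $\mathfrak s$ is torsion.} By additivity of the index, $L(\fc)$ lowers degree by the depth of $\fc$. So the chain map $Q=L(n(N)-\fe)$ strictly lowers degree, and $1+Q$ has the inverse $\sum_{k\ge0}Q^k$ on the completed complex. Hence $L(n(N))_*=(1+Q)_*$ is invertible.

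\emph{Suppose $\mathfrak s$ is not torsion.} All critical points on $Y_0$ are irreducible. By Lemma~\ref{lem:vanish}, a trajectory on $S_{30}$ that starts at an unstable point ends at one. So no broken solution on $U$ with incoming limit $\fc$ has an obstructed piece. Since $\del\fc=0$, Theorem~\ref{thm:standard}(b) shows that each $L(\fc)$ is a chain map.

The fixed surface of $U$ is $[0,3]\times K_0$ with two discs removed. Join $p\in S_{30}$ to a point $p'\in Y_0$ within this surface. Gauge transformations on $U$ take the same value at $p$ and $p'$, so the two double covers are identified over $U$. Give a solution on $U$ weight zero if this identification matches the chosen lifts of its limits on $S_{30}$ and $Y_0$, and weight one otherwise. Let $L'(\fc)$ count the isolated solutions of weight one.

Weights add at a break on $S_{30}$ or $Y_0$, and a break on $Y_3$ does not affect them. The ends of the one-dimensional moduli spaces of weight one therefore give
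\[
L(\upsilon_p\fc)+\upsilon_{p'}L(\fc)=\del L'(\fc)+L'(\fc)\del+L'(\del\fc).
\]
The last term vanishes, so $L(\upsilon_p\fc)_*=\upsilon_{p'}L(\fc)_*$. The same holds for $q$. By Lemma~\ref{lem:unlink}, if $\fc$ has depth $d$ then $L(\fc)_*$ is multiplication by a homogeneous polynomial of degree $d$ in $\upsilon_{p'},\upsilon_{q'}$. Only finitely many $L(\fc)$ are non-zero on this summand, by Theorem~\ref{thm:standard}(a). Hence $L(n(N))_*$ is multiplication by a polynomial with constant term $1$, which is a unit in the power series ring.

This proves Proposition~\ref{prop:iso}, and with it Theorem~\ref{thm:main}. \qed

\end{document}
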